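\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Strichartz estimates without loss outside convex obstacles]{Strichartz estimates without loss outside strictly convex obstacles: the endpoint and the pressure condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the full range of global Strichartz estimates, Keel--Tao endpoint included, for the Dirichlet Schr\"odinger flow outside one or two strictly convex obstacles in any dimension. In the plane, we obtain the full range outside any finite number of strictly convex obstacles satisfying the no-eclipse condition, with no pressure condition. Both results follow from a general criterion: if no trapped ray is tangent to the boundary, a resolvent bound with logarithmic loss implies all the Strichartz estimates without loss.
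\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be the exterior of $N$ disjoint \emph{strictly convex obstacles} $\Theta_1,\dots,\Theta_N$, that is, compact convex sets with smooth boundary and positive definite second fundamental form. The global \emph{Strichartz estimates without loss} for the Dirichlet Laplacian read
\begin{equation}\label{eq:goal}
\|e^{it\Delta_D}u_0\|_{L^p(\R,L^q(\Omega))}\le C\|u_0\|_{L^2(\Omega)},
\end{equation}
where the pair $(p,q)$ is \emph{admissible}:
\[
p\ge2,\qquad 2\le q<\infty,\qquad \frac2p+\frac dq=\frac d2 .
\]
For $d\ge3$ this range contains the \emph{endpoint} $(2,\frac{2d}{d-2})$. In $\R^d$, the estimates are due to \cite{Str,GV}, and to \cite{KT} at the endpoint.

Outside one obstacle, Ivanovici \cite{Iva10} proved \eqref{eq:goal} for $p>2$. The dispersive estimate, which implies the endpoint, was announced for $d=3$ in \cite{IL17} and proved in detail for the ball in \cite{IL20}. These papers also show that it fails outside a ball when $d\ge4$.

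When $N\ge2$ some rays are trapped, and the local smoothing estimate has a loss \cite{Bur04}. On manifolds without boundary, \cite{BGH} showed that a logarithmic loss can be offset by Strichartz estimates on logarithmically longer time intervals. Lafontaine carried this out for obstacles, with $d=3$ and $p>2$. He treated $N=2$ in \cite{Laf17}, and $N\ge3$ in \cite{Laf18} under two conditions of Ikawa \cite{Ika88}. The first is the \emph{no-eclipse condition}
\begin{equation}\tag{E}
\operatorname{Conv}(\Theta_i\cup\Theta_j)\cap\Theta_k=\emptyset\quad\text{for distinct }i,j,k.
\end{equation}
The second is the \emph{pressure condition}
\begin{equation}\tag{P}
\sum_\gamma\lambda_\gamma d_\gamma e^{\alpha d_\gamma}<\infty\quad\text{for some }\alpha>0.
\end{equation}
The sum is over the primitive periodic rays, $d_\gamma$ is the length, and $\lambda_\gamma^2$ is the product of the contracting eigenvalues of the Poincar\'e map. On surfaces without boundary, the pressure condition was removed in \cite{HSTZ}; see also \cite{Zha}.

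We reach the endpoint in every dimension, and we remove (P) in the plane.

\begin{thm}\label{thm:main}
The estimate \eqref{eq:goal} holds for every admissible pair in each of the following cases:
\begin{enumerate}
\item[(a)] $d\ge2$ and $N\le2$;
\item[(b)] $d=2$, $N$ is arbitrary, and \textup{(E)} holds;
\item[(c)] $d=3$, and \textup{(E)} and \textup{(P)} hold;
\item[(d)] $d\ge3$, \textup{(E)} holds, and $\kappa\ell>N$, where $\kappa$ is the least principal curvature of $\partial\Omega$ and $\ell$ is the least distance between two obstacles.
\end{enumerate}
\end{thm}

To our knowledge, the endpoint is new for all $N\ge2$, and for $d\ge4$ it is new even outside one ball. All four cases come from one criterion.

\begin{thm}\label{thm:crit}
Let $d\ge2$ and $N\ge1$. Assume that
\begin{enumerate}
\item[(T)] no trapped ray is tangent to $\partial\Omega$;
\item[(R)] for every $\chi\in C_c^\infty(\R^d)$ and all large $\lambda$,
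\[
\|\chi(-\Delta_D-\lambda^2\pm i0)^{-1}\chi\|_{L^2\to L^2}\le C_\chi\lambda^{-1}\log\lambda .
\]
\end{enumerate}
Then \eqref{eq:goal} holds for every admissible pair.
\end{thm}

Let us deduce Theorem \ref{thm:main}. If a trapped ray is tangent to $\Theta_k$, the obstacles it meets just before and just after are, by convexity, distinct from $\Theta_k$ and from each other. So (E), which is void for $N\le2$, implies (T). For $N=1$, (R) is the classical non-trapping bound. For $N=2$ and in case (d), it is proved in $\R^d$ in \cite[Section 4]{Bur04}, where it is deduced from a polynomial bound in a strip around the real axis. Such a polynomial bound is given by \cite{Ika88} in case (c), and by Vacossin \cite{Vac} in case (b). Vacossin also derives (R) from it.

The proof of Theorem \ref{thm:crit} follows the scheme of \cite{BGH,Laf17}, with two changes.

The first concerns the boundary. We split the solution by a truncated Hilbert transform along the normals, and write one part by the retarded Duhamel formula and the other by the advanced one. By convexity, only short times then contribute. This replaces both the Melrose--Taylor parametrix and the Christ--Kiselev lemma. A related splitting across hyperplanes is used at the endpoint in \cite{IK}. We also need a sharp smoothing estimate in a boundary layer. Estimates of this kind, and their link with Strichartz estimates, were studied for balls in \cite{Iva07,Bla}.

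The second change concerns logarithmic times. Condition (P) serves to sum over all sequences of reflections. We avoid this sum: a narrow beam follows only one sequence, and different beams are handled by Tao's bilinear estimate \cite{Tao}. The use of bilinear estimates together with a splitting according to height comes from \cite{BHS,HS,HSTZ}, in the case without boundary.

\begin{rem}
One expects \eqref{eq:goal} for every family of disjoint strictly convex obstacles, and we do not prove this. Under (E), the only missing ingredient is (R) for $d\ge3$, which is open in general. Some resolvent bound is unavoidable. Indeed, by H\"older's inequality and Kato's theorem \cite{Kato}, the endpoint estimate implies that $\chi\operatorname{Im}(-\Delta_D-\lambda^2-i0)^{-1}\chi$ is uniformly bounded.
\end{rem}

\subsection{Notations}
\begin{itemize}
\item $H=-\Delta_D$, $D=-i\nabla$, $h>0$ is small and $\theta=h^{1/3}$. $H^s_h$ are the semiclassical Sobolev spaces. Time norms are over $\R$ unless stated otherwise.
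\item $U(t)=e^{-ithH}$. The free flow $U_0(t)=e^{ith\Delta}$ on $\R^d$ has kernel $k(t,x-x')=(4\pi iht)^{-d/2}e^{i|x-x'|^2/4ht}$ and satisfies $\|U_0(t)g\|_{L^pL^q}\lesssim h^{-1/p}\|g\|_{L^2}$.
\item $\rho$ is the signed distance to $\partial\Omega$, positive in $\Omega$. Near $\partial\Omega$, $n=\nabla\rho$ and $\pi x=x-\rho n$. $B_R$ is a large open ball containing the obstacles.
\item A \emph{ray} is a billiard trajectory with velocity $2\xi$ and energy $|\xi|^2\in[\frac12,2]$. It goes straight on at a tangency. The flow is continuous once incident and reflected vectors are identified. The \emph{trapped set} $K$ consists of the points whose ray is bounded in both time directions.
\item $\eta\in C_c^\infty((-1,1))$ is even and equals $1$ on $[-\frac12,\frac12]$.
\item $\delta_0>0$ is a small constant, fixed in \S\ref{ss:layer}. The cut-off $\psi$ equals $1$ on $[1-4\delta_0,1+4\delta_0]$ and is supported in $[1-5\delta_0,1+5\delta_0]$, and $\psi_h=\psi(h^2H)$. The cut-off $\beta(\xi)$ equals $1$ for $||\xi|^2-1|\le2\delta_0$ and vanishes for $||\xi|^2-1|\ge3\delta_0$.
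\item An \emph{interior test operator} is $A=b(hD)\chi:L^2(\Omega)\to L^2(\R^d)$, with real $\chi\in C_c^\infty(\Omega)$ and $b\in C_c^\infty(\{||\xi|^2-1|<4\delta_0\})$. Its support is $\supp\chi\times\supp b$. A \emph{tangential test operator} is $\chi(\rho)\operatorname{Op}_h(b)$, with $b\in C_c^\infty(T^*\partial\Omega)$ and $\chi$ supported near $0$. Its support is the set where $\rho\in\supp\chi$ and the tangential variables lie in $\supp b$.
\end{itemize}

\section{Smoothing estimates without loss away from trapping}

We assume (T) and (R) from now on, and we set
\[
u(t)=U(t)f,\qquad f=\mathbf 1_{[1-\delta_0,1+\delta_0]}(h^2H)f,\qquad\|f\|_{L^2}=1 .
\]
The time frequencies of $u$ are $-E/h$ with $|E-1|\le\delta_0$. Time-independent operators preserve this property.

\subsection{Consequences of the resolvent bound}
By Kato's theorem \cite{Kato}, a bound $C$ for $\chi(H-\lambda\pm i0)^{-1}\chi$, $\lambda\in I$, gives $\|\chi e^{-itH}\mathbf 1_I(H)g\|_{L^2L^2}^2\lesssim C\|g\|^2$. If $R$ is large and $\chi$ is supported outside $B_R$, then (R) holds without the logarithm; see \cite{CV} or \cite[Theorem 2.1]{Laf17}. With elliptic regularity we get, for $g=\mathbf 1_{[1/2,2]}(h^2H)g$,
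\begin{align}
\|\chi U(t)g\|_{L^2H_h^2}&\lesssim|\log h|^{1/2}\|g\|&&\text{for }\chi\in C_c^\infty(\R^d),\label{eq:log}\\
\|\chi U(t)g\|_{L^2H_h^2}&\lesssim\|g\|&&\text{for }\chi\in C_c^\infty(\R^d\setminus\overline{B_R}).\label{eq:far}
\end{align}
Let $\chi_1\in C_c^\infty(\R^d)$ equal $1$ on $B_{R+1}$. Then
\begin{equation}\label{eq:F}
(i\partial_t-hH)\chi_1u=F:=[h\Delta,\chi_1]u,\qquad\|F\|_{L^2L^2}\lesssim1 .
\end{equation}
Take the Fourier transform in time in \eqref{eq:F}, and in the same equation for $\chi u$ with $\chi\in C_c^\infty(\Omega)$. Since $1-\psi$ and $1-\beta$ vanish near the energies $E$, we obtain
\begin{equation}\label{eq:ell}
\|(1-\psi_h)\chi_1u\|_{L^2L^2}+\|(1-\beta(hD))\chi u\|_{L^2H^2_h}\lesssim h^{1/2}.
\end{equation}

\begin{lem}\label{lem:nontrap}
Every point outside $K$ has a neighborhood $\mathcal W$ with the following property. If $B$ is an interior or tangential test operator, and the points of $\supp B$ with energy in $\supp\psi$ lie in $\mathcal W$, then $\|Bu\|_{L^2L^2}\lesssim1$.
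\end{lem}

\begin{proof}
Take $\chi_1=1$ near the point. There is $L\in\R$ such that its ray is outside $\supp\chi_1$ at time $L$, and the same holds on a neighborhood $\mathcal W$. By Duhamel's formula,
\[
B\psi_h\chi_1u(t)=BU(-L)\psi_h\chi_1u(t+L)+i\int_t^{t+L}BU(t-s)\psi_hF(s)\,ds .
\]
By Proposition \ref{prop:MS}, $BU(-L)\psi_h\chi_1=O(h^\infty)$. We conclude by \eqref{eq:log}, \eqref{eq:F} and \eqref{eq:ell}.
\end{proof}

\subsection{The boundary layer}\label{ss:layer}
In normal coordinates $(\rho,y)\in(-\rho_1,\rho_1)\times\partial\Omega$, write $dx=J\,d\rho\,dy$. Then
\[
J^{1/2}\Delta J^{-1/2}=\partial_\rho^2-L_\rho ,
\]
where $L_\rho$ is a symmetric elliptic operator on $L^2(\partial\Omega)$ with principal symbol $|\xi'|_\rho^2$. Strict convexity gives $\partial_\rho|\xi'|^2_\rho\le-c|\xi'|_\rho^2$.

\begin{prop}\label{prop:layer}
For $|\alpha|\le2$, $\|(h\partial_y)^\alpha u\|_{L^2(\R\times\{0<\rho<4\theta^2\})}\lesssim\theta^{1/2}$.
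\end{prop}

\begin{proof}
Let $\delta_1$ be small and $\rho_1,\delta_0\ll\delta_1$. Write $1=b_1+b_2+b_3$, where the $b_i$ are smooth functions of $-h^2\Delta_{\partial\Omega}$ supported in
\[
(-\infty,1-\delta_1],\qquad[1-2\delta_1,1+2\delta_1],\qquad[1+\delta_1,\infty).
\]
Let $0\le\tilde b\le1$ be another such function, equal to $1$ near $\supp b_2$ and supported in $[1-4\delta_1,1+4\delta_1]$. By (T), the compact set of unit vectors tangent to $\partial\Omega$ does not meet $K$. So, if the parameters are small enough, Lemma \ref{lem:nontrap} and a partition of unity on $T^*\partial\Omega$ give
\begin{equation}\label{eq:glance}
\|\tilde bJ^{1/2}u\|_{L^2(\R\times\{0<\rho<\rho_1\})}\lesssim1 .
\end{equation}

Let $v$ be the Fourier transform in time of $J^{1/2}u$ at energy $E$. It solves $h^2v''+(E-h^2L_\rho)v=0$ with $v(0)=0$. Set $v_i=b_iv$. For $i=1,2$,
\[
h^2v_i''+\Sigma_i(\rho)v_i=hf_i,\qquad\|f_1\|\lesssim\|v\|,\qquad\|f_2\|\lesssim\|\tilde bv\|+h\|v\|,
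\]
where $\Sigma_i$ is a self-adjoint quantization of any bounded real symbol $\sigma_i$ equal to $E-|\xi'|^2_\rho$ near $\supp b_i$. The operators $(h\partial_y)^\alpha$ are bounded on the ranges of $b_1$ and $b_2$. Below, $L^2$ means $L^2(0<\rho<\rho_1)$.

For $v_1$, choose $\sigma_1\ge c>0$. The energy $\|hv_1'\|^2+\langle\Sigma_1v_1,v_1\rangle$ has derivative $\langle\Sigma_1'v_1,v_1\rangle+2\Re\langle f_1,hv_1'\rangle$. Also $\|hv_1'\|_{L^2}\lesssim\|v_1\|_{L^2}+\|h^2v_1''\|_{L^2}$. Hence $\sup_\rho\|v_1(\rho)\|\lesssim\|v\|_{L^2}$, and the norm of $v_1$ in the layer is $O(\theta\|v\|_{L^2})$.

For $v_2$, choose $\sigma_2=\tilde b\,(E-|\xi'|_\rho^2)+(1-\tilde b)\rho$. Then $\partial_\rho\sigma_2\ge c>0$, so $\Sigma_2'\ge c/2$ by G\aa rding's inequality. Moreover $[\Sigma_2,\Sigma_2']=O(h)$. By Lemma \ref{lem:airy}, the norm of $v_2$ in the layer is $O(\theta^{1/2}(\|\tilde bv\|_{L^2}+h\|v\|_{L^2}))$.

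On the range of $b_3$ we have $h^2L_\rho-E\ge c>0$, and $v_3$ solves the equation of $v$ with a source $O(h\|v\|)$. Pairing it with $\chi^2v_3$, where $\chi=\eta(\rho/\rho_1)$, gives $\|\chi v_3\|_{L^2}\lesssim h\|v\|_{L^2}$. Elliptic regularity then gives $\|\chi v_3\|_{H^2_h}\lesssim h\|v\|_{H^1_h}$.

Square these three bounds, integrate in $E$, and use \eqref{eq:log} and \eqref{eq:glance}.
\end{proof}

\section{Reduction to free waves issued from the interior}

By interpolation with the conservation of mass, it suffices to prove \eqref{eq:goal} when $p<q$. We fix such an admissible pair. Given $t_0>0$, set
\[
\cN(g)=h^{1/p}\|U_0(t)g\|_{L^p([-t_0,t_0],L^q(\R^d))}\lesssim\|g\|_{L^2(\R^d)} .
\]
The estimate \eqref{eq:goal} follows once the logarithm in \eqref{eq:log} is removed for this weaker norm.

\begin{prop}\label{prop:red1}
Assume that there is $t_0>0$ such that, for every interior test operator $A$,
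\begin{equation}\label{eq:N}
\int_\R\cN(Au(s))^2\,ds\lesssim1
\end{equation}
uniformly in $h$ and $f$. Then \eqref{eq:goal} holds.
\end{prop}

We prove this in the rest of the section. By \eqref{eq:ell}, the bound \eqref{eq:N} also holds when $A$ is a differential operator of order at most one in $hD$ with coefficients in $C_c^\infty(\Omega)$.

\subsection{Low frequencies}
Let $u_0$ have spectrum in a fixed bounded interval, and $w=e^{-itH}u_0$. The cut-off Dirichlet resolvent is bounded on bounded sets of energies, including near $0$ \cite{Bur98,BGT}. Hence $\chi_1w$ is bounded in $L^2H^1\cap L^\infty H^1\subset L^pL^q$. Moreover, $(1-\chi_1)w$ solves the free equation with a source that is bounded in $L^2L^2$ and compactly supported in space. For $d\ge3$ this source is in $L^2L^{2d/(d+2)}$, and \cite{KT} applies.

For $d=2$, take $0\le V\in C_c^\infty$, not identically zero and supported in $\Theta_1$. Then $(1-\chi_1)w$ solves the equation for $H_1=-\Delta+V$ with the same source. If $g$ is bounded and $H_1g=0$, then $|g|$ is subharmonic, hence constant, hence zero. So $0$ is a regular point of $H_1$. It follows that $e^{-itH_1}$ is $O(|t|^{-1})$ from $L^1$ to $L^\infty$ \cite{Sch}, and $O(|t|^{-1}\log^{-2}|t|)$ for $|t|>2$ between compact cut-offs \cite{EG}. By $TT^*$, $H_1$ satisfies the Strichartz and local $L^2L^2$ estimates. Since $p>2$ here, the Christ--Kiselev lemma \cite{CK} concludes.

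For high frequencies we use the Littlewood--Paley inequality for $H$ in $L^q$ \cite{IP}, and cut each dyadic block into finitely many spectral windows. It remains to show that
\begin{equation}\label{eq:semi}
\|u\|_{L^pL^q}\lesssim h^{-1/p}.
\end{equation}

\subsection{Away from the obstacles}
The function $w=(1-\chi_1)u$ solves the free equation with source $-F$. As in \eqref{eq:ell}, $\|(1-\beta(hD))w\|_{L^2H_h^2}\lesssim h$. By Bernstein's inequality in time and Sobolev's inequality in space, this part is $O(h^{1/2-1/p})$ in $L^pL^q$.

Split $\beta$ into pieces $\beta'$ supported, after a rotation, in $\{\xi_1\ge\frac12\}$. We must bound $\int_0^t\beta'(hD)U_0(t-s)F(s)\,ds$, say for $t\ge0$. Let $\supp\chi_1\subset B_{R'}$. By non-stationary phase, the kernel of $\beta'(hD)U_0(t)$ at $(x,x')$, with $x'\in B_{R'}$, is $O(h^\infty(1+|t|+|x|)^{-\infty})$ in the two regions
\[
\{t\le0,\ x_1\ge R'+1\}\quad\text{and}\quad\{t\ge4R'+2,\ x_1\le R'+1\}.
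\]
On $\{x_1\ge R'+1\}$ we may thus replace $\int_0^t$ by $\int_0^\infty$, and apply the free Strichartz estimate and the dual of the free smoothing estimate. On $\{x_1\le R'+1\}$ only bounded values of $t-s$ matter. There we use Minkowski's inequality on unit time intervals and sum by $\ell^2\subset\ell^p$. In both cases we get $O(h^{-1/p}\|F\|_{L^2L^2})$.

\subsection{In the interior}
Let $\chi\in C_c^\infty(\Omega)$, and let $I$ be an interval of length $t_0$. Write the free Duhamel formula for $\chi u$ starting from a time $s\in I$, and average in $s$. This gives
\[
h^{1/p}\|\chi u\|_{L^p(I,L^q)}\lesssim\int_I\big(\cN(\chi u(s))+\cN([h\Delta,\chi]u(s))\big)\,ds .
\]
Summing over $I$ and using \eqref{eq:N}, we obtain \eqref{eq:semi} for $\chi u$.

\subsection{Near the boundary}
Fix one obstacle and $0<\rho_0\ll\min(t_0^2,\rho_1)$. We prove \eqref{eq:semi} on its collar $\{0<\rho<\rho_0\}$. For $x,x'$ within distance $2\rho_0$ of its boundary, strict convexity gives
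\begin{equation}\label{eq:convex}
(x-x')\cdot n(x)\ge\rho(x)-\rho(x')+c|\pi x-\pi x'|^2 .
\end{equation}
Indeed, the left side equals
\[
\rho(x)-\rho(x')+(\pi x-\pi x')\cdot n(x)+\rho(x')(1-n(x)\cdot n(x')).
\]

\subsubsection{Extension}
Let $\zeta\in C^\infty(\R)$ equal $1$ on $[-3,\infty)$ and $0$ on $(-\infty,-4]$. Let $\chi_0=\eta(\rho/2\rho_0)$. Define $\tilde u$ on $\R\times\R^d$ by $\tilde u=\chi_0u$ for $\rho>0$, and by
\[
(J^{1/2}\tilde u)(\rho,y)=-\zeta(\rho/\theta^2)\,(J^{1/2}u)(-\rho,y)\quad\text{for }\rho<0 .
\]
By the Dirichlet condition, $\tilde u\in L^2H^2$. Since $h^2(L_\rho-L_{-\rho})$ has coefficients $O(\theta^2)$ as an operator in $h\partial_y$, a direct computation gives
\[
(i\partial_t+h\Delta)\tilde u=G:=G_*+\theta^{-1}\big(G_0+\theta^2\operatorname{div}(nG_1)\big).
\]
Here $G_*=[h\Delta,\chi_0]u$, $G_0$ is supported in $\{-4\theta^2\le\rho\le0\}$, and $G_1$ is supported in $\{-4\theta^2\le\rho\le-3\theta^2\}$. By Proposition \ref{prop:layer},
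\begin{equation}\label{eq:G}
\|G_0\|_{L^2L^2}+\|G_1\|_{L^2L^2}\lesssim\theta^{1/2}.
\end{equation}
As $\tilde u\in H^1(\R,L^2)$, it tends to $0$ in $L^2$ when $t\to\pm\infty$. Therefore
\begin{equation}\label{eq:two}
\tilde u(t)=-i\int_{-\infty}^tU_0(t-s)G(s)\,ds=i\int_t^\infty U_0(t-s)G(s)\,ds .
\end{equation}

\subsubsection{The splitting}
For $x$ in the collar, set
\[
P^\pm g(x)=\pm\frac i{2\pi}\int\frac{\eta(r)}{r\pm i0}\,g(x-\theta^2rn(x))\,dr .
\]
Then $P^++P^-=1$. On each normal line, $2P^\pm-1$ is a multiple of a truncated Hilbert transform. By Fubini's theorem in normal coordinates, the operators $P^\pm$ are bounded on $L^q$ uniformly in $h$.

Apply $P^-$ to the first formula in \eqref{eq:two} and $P^+$ to the second. In the collar we get
\begin{equation}\label{eq:rep}
u(t,x)=-i\iint k(t-s,x-x')\,\mu\Big(\frac{t-s}\theta,z\Big)G(s,x')\,dx'\,ds ,
\end{equation}
where $z=\theta^{-2}(x-x')\cdot n(x)$ and
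\[
\mu(\tau,z)=-\frac i{2\pi}\int\frac{\eta(r)}{r-i0\operatorname{sgn}\tau}\,e^{i(r^2-2rz)/4\tau}\,dr .
\]
For all $j,l,M$ we have
\begin{align}
|(\tau\partial_\tau)^j\partial_z^l\mu|&\lesssim1&&\text{if }|\tau|\ge1,\label{eq:mu1}\\
|\partial_z^l\mu|&\lesssim\langle z/\tau\rangle^{-M}&&\text{if }|\tau|\ge1\text{ and }z\ge0,\text{ or if }z\ge2 .\label{eq:mu2}
\end{align}
To see this, note that for $a\in C_c^\infty$ the Fourier transform of $a(r)/(r\mp i0)$ is bounded, has Schwartz derivative, and decays rapidly at $\pm\infty$. For $|\tau|\ge1$, take $a=\eta e^{ir^2/4\tau}$. For $z\ge2$, first change the variable to $r-r^2/2z$. Its derivative is at least $\frac12$ on $\supp\eta$.

In the term containing $G_1$, we integrate by parts in $x'$. This replaces $\theta^2\operatorname{div}(nG_1)$ by $G_1$, and $\mu$ by
\[
\mu_1=\frac{iz^*}{2\tau}\,\mu+n(x)\cdot n(x')\,\partial_z\mu,\qquad z^*=\theta^{-2}(x-x')\cdot n(x').
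\]
From now on, $t=\theta\tau$ denotes the time argument of the kernel. Let $t_*=t_0/2$ for $G_*$, and $t_*=\theta$ for $G_0$ and $G_1$. We split each kernel into three parts:
\begin{itemize}
\item the \emph{short} part, cut off by $\eta(t/2t_*)$;
\item the \emph{slow} part, cut off by $(1-\eta(t/2t_*))\,\eta(|x-x'|/t)$;
\item the remaining \emph{fast} part, on which $|t|\ge t_*$ and $|x-x'|\ge|t|/2$.
\end{itemize}

\subsubsection{The slow parts}
The sources have time frequencies $-E/h$ with $E$ near $1$. So we may apply to the kernel a time-frequency cut-off to $E\in[\frac12,2]$. The Fourier transform of a slow part has the phase $h^{-1}(|x-x'|^2/4t+tE)$, whose $t$-derivative is at least $1/4h$. By \eqref{eq:mu1}, each integration by parts gains $h/|t|\le h^{2/3}$. The resulting kernel is $O(h^\infty\langle t\rangle^{-\infty})$, and its contribution is negligible.

\subsubsection{The source $G_*$}
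On the fast part, $|x-x'|\ge t_0/4$. As $\rho_0\ll t_0^2$, \eqref{eq:convex} gives $z\gtrsim\theta^{-2}$, while $|t|\lesssim1$. By \eqref{eq:mu2} this part is $O(h^\infty)$.

The short part is given by $P^\mp U_0(t)$ with $|t|\le t_0$. Its norm in $L^p(I,L^q)$, for a unit interval $I$, is therefore
\[
\lesssim h^{-1/p}\int_{\operatorname{dist}(s,I)\le t_0}\cN(G_*(s))\,ds .
\]
We sum over $I$ using \eqref{eq:N}.

\subsubsection{The sources $G_0$ and $G_1$}
Let $T_i(t)$ be the operator given by the short and fast parts for $G_i$. We claim that, for $j\in\mathbb Z$ and $g$ supported where $G_i$ is,
\begin{equation}\label{eq:Ti}
\|T_i(t)g\|_{L^p([j\theta,(j+1)\theta],L^q)}\lesssim h^{-1/p}\langle j\rangle^{-2}\|g\|_{L^2}.
\end{equation}
Given this, Minkowski's inequality and Young's inequality in $\ell^2(\mathbb Z)$ bound the contribution to \eqref{eq:rep} by $h^{-1/p}\theta^{-1}\theta^{1/2}\|G_i\|_{L^2L^2}$. By \eqref{eq:G} this is $O(h^{-1/p})$, and Proposition \ref{prop:red1} follows.

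For the short part of $T_0$, \eqref{eq:Ti} follows from the boundedness of $P^\pm$. The other parts have kernels $k\,a$, and we estimate the amplitude $a$. Put $\omega=|\pi x-\pi x'|/\theta$. Since $\rho(x')\le0$, \eqref{eq:convex} gives
\[
z\ge\theta^{-2}(\rho(x)+|\rho(x')|)+c\,\omega^2\gtrsim\theta^{-2}|x-x'|^2,\qquad|z^*|\lesssim z .
\]
Call \emph{scaled derivatives} the products of $\theta^2\partial_\rho$ and $\theta\partial_y$ acting on $x'$. Since $\partial_yx'$ is orthogonal to $n(x')$, the scaled derivatives of $z$ and $z^*$ are $O(1+z)$.

On the fast parts, $z\gtrsim\tau^2\ge1$, so $z/|\tau|\gtrsim z^{1/2}\gtrsim|\tau|+\omega$. On the short part of $T_1$, we have $z\ge3$ and $|\tau|\le2$, so $z/|\tau|\gtrsim z+|\tau|^{-1}$. In both cases \eqref{eq:mu2} shows that $a$ and its scaled derivatives are $O(\langle\tau\rangle^{-2}\langle\omega\rangle^{-d})$.

Cut the support of $G_i$ into boxes $Q$ of tangential size $\theta$ and normal size $\theta^2$. On each box, extend $a$ in $x'$ and expand it in a Fourier series in the scaled coordinates:
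\[
a=\sum_{l\in\mathbb Z^d}a_{Q,l}(t,x)e_{Q,l}(x'),\qquad|e_{Q,l}|=1,\qquad|a_{Q,l}|\lesssim\langle\tau\rangle^{-2}\langle l\rangle^{-d-1}w_Q(x).
\]
Here $w_Q(x)=\langle\operatorname{dist}(\pi x,\pi Q)/\theta\rangle^{-d}$, so $\sum_Qw_Q^2\lesssim1$. By Cauchy--Schwarz,
\[
\Big|\int k\,a\,g\,dx'\Big|\lesssim\langle\tau\rangle^{-2}\sum_l\langle l\rangle^{-d-1}\Big(\sum_Q|U_0(t)(e_{Q,l}\mathbf 1_Qg)|^2\Big)^{1/2}.
\]
As $p,q\ge2$, the free Strichartz estimate gives \eqref{eq:Ti}. \qed

\section{Reduction to logarithmic times near the trapped set}

\begin{prop}\label{prop:red2}
Assume that there are $t_0>0$ and a neighborhood $\mathcal U$ of $K$, lying over $B_R$, with the following property. For every interior test operator $A$ supported in $\mathcal U$, there is $\epsilon\in(0,1)$ such that
\begin{equation}\label{eq:logtime}
\int_0^{\epsilon|\log h|}\cN(AU(s)g)^2\,ds\lesssim\|g\|^2\qquad\text{for all }g\in L^2(\Omega).
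\end{equation}
Then \eqref{eq:N} holds for every interior test operator.
\end{prop}

\begin{proof}
This is the gluing argument of \cite{BGH}, arranged so as to avoid the Christ--Kiselev lemma. By Lemma \ref{lem:nontrap} and a partition of unity, we may assume that $\supp A\subset\mathcal U$. Then $A=A\chi_1$.

Let $T=\frac\epsilon2|\log h|$ and $I_j=[jT,(j+1)T]$. Choose $s_j\in I_{j-1}$ such that $\|\chi_1u(s_j)\|^2\le T^{-1}\int_{I_{j-1}}\|\chi_1u\|^2$. By \eqref{eq:log}, $\sum_j\|\chi_1u(s_j)\|^2\lesssim1$. For $t\in I_j$,
\[
Au(t)=AU(t-s_j)\chi_1u(s_j)-i\int_{s_j}^tAU(t-s)F(s)\,ds .
\]
By \eqref{eq:logtime}, the first term satisfies \eqref{eq:N}.

A straight line starting outside $\overline{B_R}$ misses $\overline{B_R}$ in at least one time direction. So, by \eqref{eq:ell} and a partition of unity,
\[
F=\sum_iB_i^*F+O(h^{1/2})_{L^2L^2}.
\]
Here the $B_i$ are finitely many interior test operators supported outside $\overline{B_R}$, and for each $i$ the rays from $\supp B_i$ miss $\overline{B_R}$ either for all $t\ge0$ or for all $t\le0$. The remainder contributes $O(Th^{1/2})$.

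In the first case, the contribution of $B_i^*F$ is negligible by Proposition \ref{prop:MS}(ii). In the second case, the same proposition lets us replace $\int_{s_j}^t$ by $\int_{s_j}^{(j+1)T}$. The contribution is then $AU(t-s_j)g_j$, with
\[
g_j=-i\int_{s_j}^{(j+1)T}U(s_j-s)\psi_hB_i^*F(s)\,ds ,
\]
up to a negligible error. The dual of \eqref{eq:far} gives $\|g_j\|\lesssim\|F\|_{L^2(I_{j-1}\cup I_j,L^2)}$. Apply \eqref{eq:logtime} and sum over $j$.
\end{proof}

\section{Approximation of the solution near the trapped set}

Let $K_L$ be the set of points whose ray stays in $\overline{B_R}$ for $|t|\le L$. These compact sets are neighborhoods of $K$ and decrease to $K$. By (T), we can fix $L$ such that $K_L$ contains no vector tangent to $\partial\Omega$. While a ray is in $K_L$, it meets the boundary uniformly transversally, and it stays a fixed distance from the obstacles it does not hit. We let $\mathcal U$ be the interior of $K_{L+3}$.

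Let $\delta=h^\gamma$ with $0<\gamma<\frac1{10}$. Let $\beta_\nu(\xi)=\beta_0(\xi/\delta-\nu)$, $\nu\in\mathbb Z^d$, be a partition of unity with $\beta_0\in C_c^\infty$ real.

\begin{prop}\label{prop:beam}
There are $t_0,c>0$ such that the following holds. For every interior test operator $A=b(hD)\chi$ supported in $\mathcal U$ and every $\gamma$, there is $\epsilon>0$ such that
\[
\|U_0(t)AU(m)A^*\beta_\nu(hD)U_0(-s)\|_{L^1\to L^\infty}\lesssim h^{-d/2}e^{-cm}
\]
uniformly for $\nu\in\mathbb Z^d$, $|t|,|s|\le t_0$ and $2\le m\le\epsilon|\log h|$.
\end{prop}

The proof occupies this section. It uses Ikawa's reflected phases \cite{Ika88}. Only a number of derivatives depending on $d$ will occur. We take $\epsilon$ so small that $e^{Cm}\le\delta^{-1/4}$ for each of the finitely many constants $C$ below.

\subsection{Phase functions}
Fix the source point $y$, and let $\xi_0=\delta\nu$ and $x_0=y-2s\xi_0$. By non-stationary phase in $\xi$,
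\begin{equation}\label{eq:data}
A^*\beta_\nu(hD)U_0(-s)\delta_y=(2\pi h)^{-d}\int e^{i(s|\xi|^2-y\cdot\xi)/h}(b\beta_\nu)(\xi)\,w_\xi\,d\xi+O(h^\infty)_{L^2},
\end{equation}
where $w_\xi(x)=a^0(x)e^{ix\cdot\xi/h}$ and $a^0=\chi\,\eta(|x-x_0|/C\delta)$. The operator $U_0(t)A$ is $O(h^{-d/2})$ from $L^2$ to $L^\infty$. So it suffices to approximate $U(m)w_\xi$ up to $O(h^{d+1})$ in $L^2$.

We may assume that $(x_0,\xi_0)\in\mathcal U$, since otherwise the integral vanishes. Let $t_e\in[L+3,\infty]$ be the time at which its ray, the \emph{central ray}, leaves $\overline{B_R}$. This ray is in $K_L$ on $[0,t_e-L]$.
\begin{itemize}
\item If $t_e\ge m+L+1$, set $m_*=m$.
\item Otherwise, choose $m_*\in[t_e-L-2,t_e-L-1]$ such that the central ray is at a fixed distance from $\partial\Omega$ at time $m_*$. Then $m_*<m$.
\end{itemize}
Consider the rays from $(x',\xi)$ within distance $\delta^{1/2}$ of $(x_0,\xi_0)$. The flow is a composition of $O(m)$ maps with bounded derivatives, so its derivatives are $O(e^{Cm})$. Hence these rays undergo the same reflections as the central ray up to time $m_*+\frac12$. Let $X_j(t,x',\xi)$ be the $j$-th straight leg, extended linearly by a time $3t_0$ at both ends.

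On the $j$-th leg, define $\phi_j=|\xi|\varphi_j(x,\xi)-t|\xi|^2$. Here $\varphi_0=x\cdot\xi/|\xi|$, $|\nabla_x\varphi_j|=1$, and on the boundary $\varphi_{j+1}=\varphi_j$, with opposite normal derivatives. Set $Q=\nabla_x^2\varphi_j$ and $Y=\partial X_j/\partial x'$. Along a leg, with $r$ the arc length,
\[
Q(r)=Q(0)(1+rQ(0))^{-1},\qquad\partial_tY=2|\xi|QY .
\]
At a reflection with incidence angle $\vartheta$,
\[
Q^+=\mathcal R(Q^-+\mathcal K)\mathcal R,\qquad Y^+=\mathcal RY^- .
\]
Here $\mathcal R$ is the mirror symmetry in the tangent plane. The form $\mathcal K$ has the incident direction as its kernel, and on the tangent plane it equals $2\cos\vartheta$ times the second fundamental form. The formula for $Q^+$ comes from differentiating $\varphi_{j+1}=\varphi_j$ twice along the boundary.

The legs between reflections have lengths bounded above and below, and $\cos\vartheta\ge c$. By induction, on the legs,
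\begin{equation}\label{eq:curv}
0\le Q\le C,\qquad\|Y^{-1}\|\le1,\qquad\operatorname{tr}Q\ge c\quad\text{for }j\ge1 .
\end{equation}
If $t_0$ is small, $Q$ stays bounded and $\|Y^{-1}\|\le2$ on the extended legs. Thus $x'\mapsto X_j$ is a diffeomorphism onto its image. The phases are well defined, and their derivatives are $O(e^{Cm})$.

\subsection{Approximate solution}
With $a_{j,-1}=0$, solve along the rays the transport equations
\[
(\partial_t+2\nabla\phi_j\cdot\nabla+\Delta\phi_j)a_{j,l}=i\Delta a_{j,l-1},\qquad0\le l\le M .
\]
The data are $a_{0,0}=a^0$ and $a_{0,l}=0$ for $l\ge1$ at $t=0$, and $a_{j+1,l}=a_{j,l}$ on the boundary. Integrating along the rays gives
\[
|\partial^\alpha_{x,\xi}a_{j,l}|\lesssim e^{Cm}\delta^{-|\alpha|-2l}.
\]
By \eqref{eq:curv}, $a_{j,0}=a^0(x')\exp(-\int\Delta\phi)$ is $O(e^{-ct})$. Set
\[
w=\sum_j(-1)^j\eta_j(t)\,e^{i\phi_j/h}\sum_{l\le M}h^la_{j,l},
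\]
where $\eta_j=1$ within time $t_0$ of the $j$-th leg of the central ray, and $\eta_j=0$ beyond time $2t_0$ of it. For $t_0$ small, transversality puts the $j$-th term inside an obstacle whenever $t\in[0,m_*]$ and $\eta_j'(t)\ne0$.

So, in $\Omega$, the function $w$ satisfies the Dirichlet condition and $w(0)=w_\xi$. It solves the equation with an error $O(h^{M+1}\delta^{-2M-3})$. Taking $M$ large in terms of $d$, we get
\[
U(m_*)w_\xi=w(m_*)+O(h^{d+1})_{L^2}.
\]

Suppose that $m_*<m$. At time $m_*$, the central ray lies in a fixed compact set of interior points whose rays leave $\overline{B_R}$ within time $L+2$. The forward rays from a neighborhood of this set go to infinity and never meet $K_{L+3}$. By non-stationary phase, $w(m_*)=B^*w(m_*)+O(h^{d+1})$, where $B$ belongs to a fixed finite family of interior test operators supported in that neighborhood. By Proposition \ref{prop:MS}(ii), $AU(m-m_*)B^*=O(h^\infty)$. This proves Proposition \ref{prop:beam} in this case.

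\subsection{The $\xi$ derivatives}
Suppose now that $m_*=m$. Then $\chi w(m)$ consists of at most one term, with phase $\phi=\phi_j$. Solve the transport equations again along the extended leg, with the amplitudes of $\chi w(m)$ as data. This gives
\[
U_0(t)\chi w(m)=e^{i\phi(m+t)/h}a+O(h^{d+1})_{L^2},
\]
with $|a|\lesssim e^{-cm}$ and $|\partial_\xi^\alpha a|\lesssim h^{-|\alpha|/4}$. The multiplier $b(hD)$ commutes with $U_0$ and is bounded on $L^\infty$. So it remains to bound
\[
\mathcal I=h^{-d}\int e^{i\Phi/h}\,b\beta_\nu a\,d\xi,\qquad\Phi=\phi(m+t,x,\xi)-y\cdot\xi+s|\xi|^2 .
\]

As in \cite[Section 5]{Laf17}, we differentiate $\partial_t\phi+|\nabla_x\phi|^2=0$ in $\xi$. The $\xi$-derivatives of successive phases agree on the boundary. One derivative shows that $\nabla_\xi\phi=x'$ along each ray, so that $\partial_x\nabla_\xi\phi=Y^{-1}$. Two derivatives give
\[
\nabla_\xi^2\phi=-2\int_0^{m+t}Y^{-1}(Y^{-1})^T\,dt' ,
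\]
where the integral follows the broken ray up to time $m$, and then the extended leg. The integral over $[0,1]$ is at least $c_0>0$, because $Y$ is bounded there. The integral over $[1,m]$ is non-negative. The last piece has norm at most $4t_0$. Hence, for $t_0$ small,
\[
-Cm\le\nabla_\xi^2\Phi\le-c_0 .
\]
In particular, for fixed $x$, the point $x'$ moves by $O(m\delta)\ll\delta^{1/2}$ as $\xi$ ranges over a ball of radius $C\delta$ containing $\supp\beta_\nu$. So $\Phi$ is defined on this whole ball unless $\mathcal I=0$.

Let $\xi_c$ minimize $|\nabla\Phi|$ on the ball. Then
\[
|\nabla\Phi(\xi)|\ge\tfrac12|\nabla\Phi(\xi)-\nabla\Phi(\xi_c)|\ge\tfrac{c_0}2|\xi-\xi_c| .
\]
Moreover $|\partial^\alpha\Phi|\lesssim m|\xi-\xi_c|^{2-|\alpha|}$ for $|\alpha|\ge2$, because $e^{Cm}\le\delta^{-1}$. We bound the region $|\xi-\xi_c|\lesssim h^{1/2}$ by its volume, and integrate by parts $d+1$ times elsewhere. This gives
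\[
|\mathcal I|\lesssim m^Ch^{-d/2}\sum_{|\alpha|\le d+1}h^{|\alpha|/2}\sup|\partial_\xi^\alpha(b\beta_\nu a)|\lesssim m^Ch^{-d/2}(e^{-cm}+h^{1/4}).
\]
Proposition \ref{prop:beam} follows, after decreasing $c$. \qed

\section{Proof of Theorem \ref{thm:crit}}

By Propositions \ref{prop:red1} and \ref{prop:red2}, it remains to prove \eqref{eq:logtime}, with $\mathcal U$ and $t_0$ as in the previous section.

\subsection{Set-up of the duality argument}
Let $Z=L^p([-t_0,t_0],L^q(\R^d))$, and define $S:L^2(\Omega)\to Z$ by $Sg=U_0(t)Ag$. Then $\|S\|\lesssim h^{-1/p}$. We shall show that
\begin{equation}\label{eq:decay}
\|SU(m)S^*\|_{Z'\to Z}\lesssim h^{-2/p}e^{-c|m|},\qquad m\in\mathbb Z,\quad|m|\le\epsilon|\log h| .
\end{equation}
By $TT^*$ and Young's inequality, \eqref{eq:decay} gives
\[
\sum_{0\le m\le\epsilon|\log h|}\cN(AU(m)g)^2\lesssim\|g\|^2 .
\]
Replacing $g$ by $U(s)g$ and integrating over $s\in[0,1]$, we get \eqref{eq:logtime}. By duality and the bound on $S$, it suffices to prove \eqref{eq:decay} for $m\ge2$.

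Since $p<q$, we have $p<\frac{2(d+2)}d<q$. Fix $r$ and $\sigma$ with
\[
\max\Big(p,\frac{2(d+3)}{d+1}\Big)<r<\frac{2(d+2)}d,\qquad\sigma=\frac{d+2}{2r}-\frac d4>0 .
\]
We shall choose $\gamma$ small in terms of $d,q,r$, and then $\epsilon$ small.

\subsection{Beams in one direction}
Let $S_\nu=\beta_\nu(hD)S$ and $\mathbf Sg=(S_\nu g)_\nu$. We view $\mathbf S$ as an operator into
\[
\mathbf Z=L^p([-t_0,t_0],L^q(\R^d\times\mathbb Z^d)).
\]
By orthogonality of the $\beta_\nu$, $\|\mathbf S\|\lesssim h^{-1/p}$.

At fixed times $t,s$, the operator $\mathbf SU(m)\mathbf S^*$ is bounded on $L^2(\R^d\times\mathbb Z^d)$. The multipliers $\beta_\nu(hD)$ are uniformly bounded on $L^\infty$. So, by Proposition \ref{prop:beam}, this operator is $O(h^{-d/2}e^{-cm})$ from $L^1$ to $L^\infty$. Interpolation, H\"older's inequality in time and duality give, with a new $c>0$,
\begin{equation}\label{eq:narrow}
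\|\mathbf SU(\pm m)\mathbf S^*\|_{\mathbf Z'\to\mathbf Z}\lesssim h^{-2/p}e^{-cm}.
\end{equation}
Summing Proposition \ref{prop:beam} over the $O(\delta^{-d})$ relevant values of $\nu$, we also get
\begin{equation}\label{eq:crude}
\|SU(m)S^*\|_{L^1_{t,x}\to L^\infty_{t,x}}\lesssim\delta^{-d}h^{-d/2}.
\end{equation}

\subsection{Transversal beams}
Tao's theorem \cite{Tao} states the following. If $\hat g_1$ and $\hat g_2$ are supported in a fixed ball, at distance at least $1$ from each other, and if $\frac r2>\frac{d+3}{d+1}$, then
\[
\|e^{it\Delta}g_1\,e^{it\Delta}g_2\|_{L^{r/2}(\R^{1+d})}\lesssim\|g_1\|_{L^2}\|g_2\|_{L^2}.
\]
Write $\nu\not\sim\nu'$ if the supports of $\beta_\nu$ and $\beta_{\nu'}$ are at distance at least $\delta$. Comparing each term of $Sg=\sum S_\nu g$ with the largest one, as in \cite{BG}, we get the pointwise bound
\[
|Sg|\le C\max_\nu|S_\nu g|+\mathcal Bg,\qquad\mathcal Bg=\sum_{\nu\not\sim\nu'}|S_\nu g\,S_{\nu'}g|^{1/2}.
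\]
By Galilean invariance and parabolic rescaling, Tao's theorem gives
\begin{equation}\label{eq:broad}
\|\mathcal Bg\|_{L^r_{t,x}}\lesssim\delta^{-C}h^{\frac{d+1}r-\frac d2}\|g\| .
\end{equation}

\subsection{End of the proof}
Let $\|G\|_{Z'}=1$. Put $\varkappa=h^{\sigma/2}$, $V_1=h^{d/2}\varkappa^2$ and $V_2=h^{d/2}\varkappa^{-1}$. Split $G=G_1+G_2+G_3$, where
\begin{itemize}
\item $G_1$ is the part where $|G(t,x)|>V_1^{-1/q'}\|G(t)\|_{L^{q'}}$;
\item $G_3$ is the part where $|G(t,x)|\le V_2^{-1/q'}\|G(t)\|_{L^{q'}}$.
\end{itemize}
Since $r'\le p'$, H\"older's inequality gives
\begin{gather*}
\|G_1\|_{L^1_{t,x}}\lesssim V_1^{1/q},\qquad\|G_1+G_2\|_{L^1_{t,x}}\lesssim V_2^{1/q},\\
\|G_2\|_{L^{r'}_{t,x}}\lesssim V_1^{1/q-1/r},\qquad\|G_3\|_{L^1L^2}\lesssim V_2^{1/q-1/2}.
\end{gather*}
Split a second unit vector $\tilde G\in Z'$ in the same way, and expand $\langle SU(m)S^*G,\tilde G\rangle$. Recall that $\frac1p=\frac d4-\frac d{2q}$.

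We have $\|S^*G_3\|\lesssim h^{-1/p}\varkappa^{1/2-1/q}$. So the terms containing $G_3$ or $\tilde G_3$ are $O(h^{-2/p}\varkappa^{1/2-1/q})$. By \eqref{eq:crude}, the other terms containing $G_1$ or $\tilde G_1$ are
\[
\lesssim\delta^{-d}h^{-d/2}(V_1V_2)^{1/q}=h^{-2/p}\delta^{-d}\varkappa^{1/q}.
\]
If $\gamma$ is small, all these terms are $O(h^{-2/p+c_1})$ for some $c_1>0$.

It remains to pair $G_2$ with $\tilde G_2$. By \eqref{eq:broad},
\[
\iint\mathcal Bg\,|G_2|\lesssim\delta^{-C}h^{\sigma-1/p}\varkappa^{-1}\|g\|=\delta^{-C}\varkappa\,h^{-1/p}\|g\|.
\]
Hence, for $\gamma$ and $c_1$ small and for all $g\in L^2(\Omega)$,
\begin{equation}\label{eq:key}
|\langle Sg,G_2\rangle|+|\langle Sg,\tilde G_2\rangle|\lesssim\|\mathbf Sg\|_{\mathbf Z}+h^{-1/p+c_1}\|g\| .
\end{equation}
We apply this twice. First take $g=U(m)S^*G_2$, whose norm is $O(h^{-1/p})$:
\[
|\langle SU(m)S^*G_2,\tilde G_2\rangle|\lesssim\|\mathbf Sg\|_{\mathbf Z}+h^{-2/p+c_1}.
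\]
Next choose a unit vector $\mathbf G\in\mathbf Z'$ with $\|\mathbf Sg\|_{\mathbf Z}\le2|\langle\mathbf Sg,\mathbf G\rangle|$, and set $g'=U(-m)\mathbf S^*\mathbf G$. Then $\|g'\|\lesssim h^{-1/p}$ and $|\langle\mathbf Sg,\mathbf G\rangle|=|\langle Sg',G_2\rangle|$. By \eqref{eq:key} and \eqref{eq:narrow},
\[
\|\mathbf Sg\|_{\mathbf Z}\lesssim\|\mathbf SU(-m)\mathbf S^*\mathbf G\|_{\mathbf Z}+h^{-2/p+c_1}\lesssim h^{-2/p}(e^{-cm}+h^{c_1}).
\]
Finally, $h^{c_1}\le e^{-m}$ if $\epsilon\le c_1$. This proves \eqref{eq:decay}, and with it Theorem \ref{thm:crit}. \qed

\appendix

\section{Propagation of singularities}

We use the theorem of Melrose and Sj\"ostrand \cite{MS}, in the semiclassical form of \cite{Leb}. Outside strictly convex obstacles, the generalized bicharacteristics are the rays defined in the introduction. We also use the standard fact that $A=A\psi_h+O(h^\infty)$ for every interior test operator $A$.

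\begin{prop}\label{prop:MS}
\textup{(i)} Let $I$ be a compact interval. Let each of $B_1,B_2$ be a test operator or a function in $C_c^\infty(\R^d)$. Assume that no ray with energy in $\supp\psi$ goes from $\supp B_2$ to $\supp B_1$ in a time belonging to $I$. Then
\[
\sup_{t\in I}\|B_1U(t)\psi_hB_2^*\|_{L^2\to L^2}=O(h^\infty).
\]
\textup{(ii)} Let $B_1,B_2$ be interior test operators. Assume that the rays from $\supp B_2$ go to infinity as $t\to+\infty$, and do not meet $\supp B_1$ for $t\ge0$. Then the same bound holds with $I=[0,|\log h|]$. The statement with time reversed also holds.
\end{prop}

Part (ii) follows from (i). After a fixed time, the solution is microlocalized on straight outgoing rays far from the obstacles. It then agrees with a free solution up to $O(h^\infty)$, and non-stationary phase applies. See \cite[\S4.1 and Appendix A]{Laf17}, where the arguments do not depend on the dimension.

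\section{An estimate for an operator-valued Airy equation}

\begin{lem}\label{lem:airy}
Let $\Sigma(\rho)$, $0\le\rho\le\rho_1$, be self-adjoint operators on a Hilbert space. Assume that
\[
\|\partial_\rho^j\Sigma\|\le C\quad(0\le j\le3),\qquad\Sigma'\ge c>0,\qquad\|[\Sigma,\Sigma']\|\le Ch .
\]
If $h^2v''+\Sigma v=hf$ and $v(0)=0$, then
\[
\int_0^{4\theta^2}\|v\|^2\,d\rho\lesssim\theta\int_0^{\rho_1}(\|v\|^2+\|f\|^2)\,d\rho .
\]
\end{lem}

\begin{proof}
We have $\|hv'\|_{L^2}\lesssim\|v\|_{L^2}+\|f\|_{L^2}$. So, after a cut-off, we may assume that $v$ vanishes near $\rho_1$. Set $\rho=\theta^2s$ and $A(s)=\theta^{-2}\Sigma(\theta^2s)$, and let primes now denote $s$-derivatives. Then
\[
v''+Av=\theta f .
\]
The operator $B=A'$ satisfies $c\le B\le C$, and $[A,B]$, $B'$ and $B''$ are $O(\theta)$.

\emph{Functional calculus.} Let $g$ be a symbol of order at most $\frac12$ on $\R$. Then $r^j\hat g(r)$ is integrable for $j\ge1$. Duhamel's formula gives $[e^{irA},B]=O(\theta|r|)$ and, for $1\le j\le3$,
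\[
\partial_s^je^{irA}=(ir)^je^{irA}B^j+O(\theta(|r|+|r|^{j+1})).
\]
By Fourier inversion,
\begin{equation}\label{eq:calc}
[g(A),B]=O(\theta),\qquad\partial_s^jg(A)=g^{(j)}(A)B^j+O(\theta).
\end{equation}
Let $\omega>0$ be an elliptic symbol of non-positive order. Commuting one factor $\omega(A)$ to the right, we get
\begin{equation}\label{eq:sym}
\begin{gathered}
\Re\,\omega(A)^2B\ge c\,\omega(A)^2-O(\theta),\\
\Re\,g(A)B^j\ge-C\sup|g/\omega^2|\ \omega(A)^2-O(\theta).
\end{gathered}
\end{equation}

\emph{The multiplier identity.} Let $W(s)$ be a real function of $s$ and $A(s)$, and set
\[
\mathcal E=\langle Wv',v'\rangle+\langle(WA+\tfrac12W'')v,v\rangle-\Re\langle W'v',v\rangle .
\]
Using $WA=AW$, a direct computation gives
\begin{gather*}
\mathcal E'=\langle\mathcal D(W)v,v\rangle+2\theta\Re\langle Wf,v'\rangle-\theta\Re\langle W'f,v\rangle,\\
\mathcal D(W)=2(WA)'-\Re(WB)+\tfrac12W''' .
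\end{gather*}
For $W=\phi(s)g(A)$, with $g$ of order $-\frac12$ and $\phi$ bounded with its derivatives, \eqref{eq:calc} gives
\begin{multline*}
\mathcal D(W)=\Re\Big[\phi\big((2ag'+g)(A)B+\tfrac12g'''(A)B^3\big)+\phi'\big(2Ag(A)+\tfrac32g''(A)B^2\big)\\
+\tfrac32\phi''g'(A)B+\tfrac12\phi'''g(A)\Big]+O(\theta).
\end{multline*}

\emph{Choice of the multiplier.} First take $\phi=1$ and $g_0=(a^2+\Lambda^2)^{-1/4}$. Then
\[
2ag_0'+g_0=\Lambda^2(a^2+\Lambda^2)^{-5/4},\qquad|g_0'''|\le C\Lambda^{-3}(2ag_0'+g_0).
\]
Fix $\Lambda$ large. By \eqref{eq:sym},
\[
\mathcal D(g_0(A))\ge c\langle A\rangle^{-5/2}-O(\theta).
\]
Next take $\phi=1-e^{-s}$ and $g_1=a\langle a\rangle^{-3/2}$. Then $2ag_1'+g_1=3a\langle a\rangle^{-7/2}$, and $ag_1\to+\infty$ as $|a|\to\infty$. By \eqref{eq:sym},
\begin{align*}
\mathcal D(\phi g_1(A))&\ge e^{-s}\big(2Ag_1(A)-C\langle A\rangle^{-1/2}\big)-C\langle A\rangle^{-5/2}-O(\theta)\\
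&\ge e^{-s}-C'\langle A\rangle^{-5/2}-O(\theta).
\end{align*}
So, for $M$ large, $W=Mg_0(A)+\phi g_1(A)$ satisfies $\mathcal D(W)\ge e^{-s}-O(\theta)$.

\emph{Conclusion.} We have $\mathcal E(0)=M\langle g_0(A)v'(0),v'(0)\rangle\ge0$, and $\mathcal E$ vanishes at the other end of the interval. Integrating $\mathcal E'$, we obtain
\[
\int e^{-s}\|v\|^2\,ds\lesssim\theta\int(\|v\|^2+\|f\|^2+\|Wv'\|^2)\,ds .
\]
Two integrations by parts give
\[
\int\|Wv'\|^2\,ds=\int\Big(\Re\langle W^2(Av-\theta f),v\rangle+\tfrac12\langle(W^2)''v,v\rangle\Big)\,ds .
\]
The operators $W^2A$ and $(W^2)''$ are uniformly bounded. The lemma follows on returning to the variable $\rho$.
\end{proof}

\end{document}
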